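\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, enumerate, url}

\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{IntroThm}{Theorem}

\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Not}[equation]{Notation}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Mu}{\boldsymbol \mu}
\newcommand{\gh}{{\mathfrak h}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gn}{{\mathfrak n}}
\newcommand{\gP}{{\mathfrak P}}
\newcommand{\gq}{{\mathfrak q}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
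\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Ta}{\operatorname{Ta}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\Ver}{{\rm Ver}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\lr}[1]{\langle{#1}\rangle}
\newcommand{\vv}[1]{\left\vert{#1}\right\vert}

\numberwithin{equation}{section}

\begin{document}

\title[Modular Jacobians of prime level and rank zero]
{The Birch and Swinnerton-Dyer Formula for Modular Jacobians of Prime Level and Rank Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $N$ be prime and let $J = J_0(N)$. We show that the Shafarevich--Tate group of $J$ has no component at the Eisenstein prime over $2$, extending Mazur's theorem for odd Eisenstein primes. It also has no component at a non-Eisenstein prime where a Gross vector generates the supersingular module. This holds in every odd residue characteristic and, under explicit conditions, in characteristic $2$.

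We deduce that the full conjecture of Birch and Swinnerton-Dyer holds for $J$ whenever $J(\Q)$ is finite. The new cases are $N = 41$, $47$, $59$ and $71$. The first three are absolutely simple abelian varieties of dimensions $3$, $4$ and $5$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Rubin \cite{Rub} gave the first elliptic curves over $\Q$ with provably finite Shafarevich--Tate group. Kolyvagin and Logachev \cite{KL} then proved that $A(\Q)$ and $\Sha(A)$ are finite for every quotient $A$ of $J_0(N)$ with $L(A,1) \ne 0$. For such $A$, the conjecture of Birch and Swinnerton-Dyer predicts the exact formula
\begin{equation} \label{BSD}
\frac{L(A,1)}{\Omega_A} = \frac{\vv{\Sha(A)} \, \prod_q c_q(A)}{\vv{A(\Q)} \, \vv{A^\vee(\Q)}},
\end{equation}
where $\Omega_A$ is the volume of $A(\R)$ for a N\'eron differential and the $c_q(A)$ are the Tamagawa numbers.

For elliptic curves, the formula is known in small conductor \cite{Mil} and in the CM case \cite{BF}, and a proof in analytic rank at most one is given in the recent preprint \cite{OAI}. Keller and Stoll \cite{KS1,KS2} obtained the first absolutely simple surfaces satisfying it, among them $J_0(23)$, $J_0(29)$ and $J_0(31)$. We know of no absolutely simple abelian variety of dimension greater than $2$ over $\Q$ for which it has been proved. General theorems such as Kato's \cite{Kat} control $\Sha(A)$ at most primes. The difficulty is that \eqref{BSD} requires all of them, including $2$.

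Our setting is the following:
\begin{equation} \label{JIntro}
\fbox{$N$ is prime, $J = J_0(N)$ and $\T \subseteq \End J$ is the Hecke algebra.}
\end{equation}
The facts that we need about $J$ and the supersingular module $M$ are collected in \S\ref{Input}. In \S\ref{Local}, we compare the local conditions that a finite Galois module inherits from different abelian varieties containing it.

Mazur \cite[III.3.6]{Maz} proved that $\Sha(J)$ has no component at an Eisenstein prime of odd residue characteristic. In \S\ref{Eis}, we remove that restriction.

\begin{IntroThm} \label{Intro1}
For every prime $N$ and every Eisenstein prime $\gP$ of $\T$, including the one over $2$, we have $\Sha(J)[\gP] = 0$.
\end{IntroThm}

If $N$ is inert in an imaginary quadratic field $K$, the reductions of the elliptic curves with complex multiplication by $\cO_K$ add up to the {\em Gross vector} $e_K$ in $M$. The next statement is proved in \S\ref{NonEis}.

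\begin{IntroThm} \label{Intro2}
Let $\gm$ be a non-Eisenstein maximal ideal of $\T$ such that $e_K$ generates the completion $M_\gm$. If $2$ is in $\gm$, assume also the conditions in Definition {\rm \ref{Adapted}}. Then $\Sha(J)[\gm] = 0$ and $J(\Q) \otimes_\T \T_\gm = 0$.
\end{IntroThm}

The method is the level raising of Bertolini and Darmon \cite{BD2}, extended by Longo \cite{Lon} and Nekov\'a\v{r} \cite{Nek}. In residue characteristic $p \ge 5$ different from $N$, the theorem is essentially contained in their work. Our concern is to include $p = 2$, $3$ and $N$. For $p=2$, Li \cite{Li} found an obstruction to lowering Selmer ranks over $K$ by level raising. We therefore apply the reciprocity law over $\Q$. The class of a CM point descends to $\Q$ without taking a trace, because complex conjugation acts on it through an Atkin--Lehner involution, which is trivial modulo a prime over $2$.

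In \S\ref{Appl} and \S\ref{Wind}, these results are applied to the levels at which $J$ has rank zero.

\begin{IntroThm} \label{Intro3}
If $N$ is prime and $J_0(N)(\Q)$ is finite, then $\Sha(J_0(N)) = 0$ and $J_0(N)$ satisfies \eqref{BSD}. In particular, the full conjecture of Birch and Swinnerton-Dyer holds for:
\begin{enumerate}[{\rm i)}]
\item the absolutely simple abelian varieties $J_0(41)$, $J_0(47)$ and $J_0(59)$, of dimensions $3$, $4$ and $5$; \vspace{2 pt}
\item the Jacobian $J_0(71)$, of dimension $6$.
\end{enumerate}
\end{IntroThm}

Theorems \ref{Intro1} and \ref{Intro2} hold at all prime levels, while Theorem \ref{Intro3} concerns finitely many, of which these four are new. Its proof uses no numerical approximation, and the required calculations are displayed in full.

\section{Input from modular curves} \label{Input}

We assume that $N \ge 11$ and $J \ne 0$. Write $G_F$ for the absolute Galois group of a field $F$ and $c \in G_\Q$ for a complex conjugation. Let $\Q_{q^2}$ be the unramified quadratic extension of $\Q_q$. A subscript $\gm$ denotes completion at a maximal ideal $\gm$.

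The algebra $\T$ is generated by the $T_q$ for all primes $q$, with $T_N = -w_N$. The Eisenstein ideal $I$ is generated by $T_N - 1$ and the elements
$$
\eta_q = T_q - q - 1, \qquad q \ne N.
$$
Maximal ideals containing $I$ are called {\em Eisenstein}. Let $n$ be the numerator of $(N-1)/12$.

\begin{prop}[Mazur] \label{MazurFacts}
The following properties hold.
\begin{enumerate}[{\rm i)}]
\item $J$ has good reduction outside $N$ and split toric reduction over $\Q_{N^2}$. The torsion subgroup $C$ of $J(\Q)$ is cyclic of order $n$ and is killed by $I$. It specializes isomorphically onto the group $\Phi_N$ of geometric components at $N$. Also, $\T/I \simeq \Z/n\Z$. \vspace{2 pt}

\item Let $\gP$ be Eisenstein, of residue characteristic $p$. Then $I\T_\gP$ is principal and the $\gP$-adic Tate module of $J$ is free of rank $2$ over $\T_\gP$. If $p$ is odd, then $J[\gP] \simeq \Mu_p \oplus \Z/p\Z$. If $p = 2$, then $J[\gP]$ has order $4$ and field of points $\Q(i)$. \vspace{2 pt}

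\item Let $\gm$ be non-Eisenstein, with residue field $k$ of characteristic $p$. There is an irreducible two-dimensional $k[G_\Q]$-module $V_\gm$, unramified outside $Np$, on which a Frobenius at $q \nmid Np$ has trace $T_q$ and determinant $q$. Every $\T[G_\Q]$-constituent of $J[\gm^r]$ is isomorphic to $V_\gm$.
\end{enumerate}
\end{prop}

See \cite[II.9.7, II \S11, III.1.2, Appendix]{Maz} for (i), \cite[II \S\S12, 16, 17]{Maz} for (ii) and \cite[II \S14]{Maz} for (iii). In case (iii), irreducibility implies that $\eta_q \notin \gm$ for infinitely many $q$.

\begin{Not} \label{SS}
Let $\cS$ be the set of isomorphism classes of supersingular elliptic curves over $\ov{\F}_N$ and let $M = \Z[\cS]$. For $q \ne N$, set $T_q[E] = \sum [E/Y]$, summed over the subgroups $Y$ of order $q$. Let $T_N$ act by Frobenius. These operators generate a ring $\widetilde{\T}$.

The submodule $M^0$ of degree zero is the character group of the torus of $J$ at $N$, compatibly with a surjection $\widetilde{\T} \to \T$ \cite[\S3]{Rib2}. We use that surjection to view maximal ideals of $\T$ as ideals of $\widetilde{\T}$. Put $u_E = \frac{1}{2}\vv{\Aut E}$. The diagonal pairing with $\lr{[E],[E]} = u_E$ gives a $\widetilde{\T}$-linear inclusion $M \subseteq M^\vee = \Hom(M,\Z)$ \cite{Gro}.

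If $N$ is inert in the imaginary quadratic field $K$, let $e_K \in M$ be the sum of the classes given by the roots of the Hilbert class polynomial of $\cO_K$ modulo $N$, counted with multiplicity.
\end{Not}

\begin{lem} \label{Weights}
For $q \ne N$ and $E$ in $\cS$, we have $\eta_q[E] \in u_E M$. Hence $\eta_q$ kills $M^\vee/M$, as well as $M/M^0$.
\end{lem}

\begin{proof}
We may assume that $u_E$ is $2$ or $3$, so that $j(E)$ is $1728$ or $0$, respectively. The cyclic group $\Aut(E)/\{\pm 1\}$ permutes the $q+1$ subgroups $Y$. Each free orbit contributes an element of $u_EM$ to $T_q[E]$. If $Y$ is fixed, then $E/Y$ inherits the extra automorphisms and so is isomorphic to $E$. The number of fixed $Y$ is congruent to $q+1$ modulo $u_E$. This proves the first claim, and the assertion about $M^\vee/M$ follows by transposition. Finally, $T_q$ multiplies degrees by $q+1$.
\end{proof}

\begin{lem} \label{MultOne}
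Let $\gm$ be non-Eisenstein, of residue characteristic $p$, and suppose that $M_\gm$ is cyclic. Then $J[\gm] \simeq V_\gm$. If $p \ne N$, then $V_\gm$ is ramified at $N$.
\end{lem}

\begin{proof}
Write $X = M^0$. By Lemma \ref{Weights}, $X_\gm = M_\gm$, so this faithful $\T_\gm$-module is free of rank one. The monodromy pairing embeds $X$ in $X^\vee$ with cokernel $\Phi_N$, which is Eisenstein. Thus $X^\vee_\gm$ also is free of rank one. Uniformization at $N$ gives an exact sequence
$$
0 \to X^\vee \otimes \Z_p(1) \to \Ta_p J \to X \otimes \Z_p \to 0.
$$
Therefore $\Ta_p J/\gm \Ta_p J$ and its Cartier dual $J[\gm]$ have dimension $2$ over $k$.

Suppose that $p \ne N$. Since $\Phi_N[\gm] = 0$, a point of $J[\gm]$ fixed by inertia at $N$ specializes into the torus. These points therefore form the line $\Hom(X/\gm X, \Mu_p)$.
\end{proof}

\section{Some group schemes and their local conditions} \label{Local}

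In this section, group schemes are commutative, finite and flat. We write $\cG^D$ for the Cartier dual of $\cG$. Over $\Z_p$, the maximal multiplicative subgroup scheme of $\cG$ is denoted by $\cG^m$.

\begin{Not}
Let $A$ be an abelian variety over $\Q$ and $U$ a finite Galois submodule of $A(\ov{\Q})$. For a place $v$, set
$$
L_v(U,A) = \ker\left( H^1(\Q_v,U) \to H^1(\Q_v,A) \right).
$$
This is the image of $(A/U)(\Q_v)$ under the connecting map. Let $\Sel(U,A)$ be the group of classes in $H^1(\Q,U)$ that lie in $L_v(U,A)$ for all $v$.
\end{Not}

\begin{lem} \label{Good}
Suppose that $A$ has good reduction at $q$. Let $\cU$ be the closure of $U$ in the abelian scheme over $\Z_q$.
\begin{enumerate}[{\rm i)}]
\item $L_q(U,A)$ is contained in the image of $H^1_{\rm fppf}(\Z_q,\cU)$. If $q \nmid \vv{U}$, its elements are unramified. \vspace{2 pt}
\item If $F/\Q_q$ is finite and unramified, any class in $H^1(\Q_q,U)$ that dies in $H^1(F,A)$ belongs to $L_q(U,A)$.
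\end{enumerate}
\end{lem}

\begin{proof}
The isogeny $A \to A/U$ extends to abelian schemes, with kernel $\cU$, and points of $A/U$ extend over $\Z_q$. This gives (i). Item (ii) holds because $H^1(\Gal(F/\Q_q),A(F)) = 0$ \cite[I.3.8]{Mln}.
\end{proof}

\begin{lem} \label{Toric}
Suppose that $A$ has split toric reduction over $F = \Q_{N^2}$ and that $pU = 0$. Let $U^t$ be the intersection of $U$ with the torsion of the uniformizing torus. Then $G_F$ acts on $U^t$ as on $\Mu_p$ and acts trivially on $U/U^t$. The kernel of $H^1(F,U) \to H^1(F,A)$ is contained in the image of $H^1(F,U^t)$.
\end{lem}

\begin{proof}
Write $A = G/\Lambda$ and $A/U = G'/\Lambda'$, with split tori $G$, $G'$ and lattices $\Lambda$, $\Lambda'$ of $F$-rational points. The isogeny lifts to $G \to G'$, with kernel $U^t$, and $U/U^t \simeq \Lambda'/\Lambda$. Every point of $(A/U)(F)$ lifts to $G'(F)$, so its class comes from $H^1(F,U^t)$.
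\end{proof}

Over $\Z_2$, a Galois module may have several prolongations. The next two lemmas deal with this. The first is a standard consequence of Raynaud's work.

\begin{lem} \label{Extend}
Let $\cG$ and $\cH$ be $p$-primary group schemes over $\Z_p$ and let $f$ be a homomorphism between their generic fibers. If $p$ is odd, or if $f$ takes the points of $\cG^m$ into $\cH^m$, then $f$ extends over $\Z_p$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the closure of the graph of $f$ in $\cG \times \cH$. It suffices to show that the projection $\pi\!: \Gamma \to \cG$ is an isomorphism, and we may do so over the strict henselization. A composition series of the common generic fiber induces filtrations on $\Gamma$ and $\cG$. By \cite[3.2.1, 3.3.2]{Ray}, the map on each graded piece is an isomorphism, unless $p = 2$, its source is \'etale and its target is multiplicative.

This settles odd $p$. For $p=2$, it shows that $\vv{\Gamma^m} \le \vv{\cG^m}$, with equality only if $\pi$ is an isomorphism. The closure of the part of the graph lying over $\cG^m$ is contained in $\cG^m \times \cH^m$. It is therefore multiplicative of order $\vv{\cG^m}$, so equality holds.
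\end{proof}

\begin{lem} \label{Line}
Let $k$ be a finite field of characteristic $2$. Let $V$ be a two-dimensional $k[G_{\Q_2}]$-module with trivial determinant and non-trivial action. Suppose that $\cG$ is a $k$-vector space scheme over $\Z_2$ with generic fiber $V$, and that $\Fr + \Ver = a \in k$ on its special fiber. Then the subspace of $V$ defined by $\cG^m$ depends only on $V$ and $a$.
\end{lem}

\begin{proof}
On the \'etale part of the special fiber, $\Fr$ is invertible and $\Ver = 0$. The reverse holds on the multiplicative part, and both are nilpotent on the biconnected part. If $a = 0$, it follows that $\cG$ is biconnected and $\cG^m = 0$.

If $a \ne 0$, there is no biconnected part. Let $\lambda$ be the unramified character taking Frobenius to $a$. Then $G_{\Q_2}$ acts by $\lambda$ on the \'etale quotient and, by duality, by $\lambda^{-1}$ on $\cG^m$. The action on $V$ is not by scalars, since a scalar of determinant $1$ is trivial in characteristic $2$. Hence $\cG^m$ defines a line with quotient character $\lambda$. There is only one such line, or else $V \simeq \lambda \oplus \lambda$.
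\end{proof}

Now fix a non-Eisenstein ideal $\gm$, with residue field $k$ of characteristic $p$, and put $V = V_\gm$. As $\det V$ is cyclotomic, we can fix a $k[G_\Q]$-isomorphism $V \simeq V^D$. Let $\lr{\ ,\ }_v$ be the resulting Tate pairing on $H^1(\Q_v,V)$.

\begin{Def} \label{Carrier}
Let $A_{/\Q}$ be an abelian variety with an action of a commutative ring $R$, a surjection $R \to k$ and an $R[G_\Q]$-embedding $V \subset A(\ov{\Q})$. We call $A$ a {\em carrier} of $V$ if:
\begin{enumerate}[{\rm i)}]
\item $A$ has split toric reduction over $\Q_{N^2}$; \vspace{2 pt}
\item when $p = 2$, $A$ has good reduction at $2$, and $\Fr + \Ver$ on the special fiber is given by an element of $R$ whose image in $k$ is $T_2 \bmod \gm$.
\end{enumerate}
\end{Def}

If $J[\gm] \simeq V$, then $J$ is a carrier by the Eichler--Shimura relation.

\begin{prop} \label{Orth}
Assume that $V$ is ramified at $N$ if $p \ne N$, and that $G_{\Q_2}$ acts non-trivially on $V$ if $p = 2$. Let $A_1$, $A_2$ be carriers of $V$ and let $s_1$, $s_2$ be in $H^1(\Q_v,V)$. Then $\lr{s_1,s_2}_v = 0$ in each of the following cases:
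\begin{enumerate}[{\rm i)}]
\item both $A_i$ have good reduction at the prime $v$ and $s_i \in L_v(V,A_i)$; \vspace{2 pt}
\item $v = N$ and each $s_i$ dies in $H^1(\Q_{N^2},A_i)$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (i), let $\cU_i$ be the closure of $V$ in the model of $A_i$ over $\Z_v$. We claim that $V \simeq V^D$ extends to a map $\cU_2 \to \cU_1^D$. This is clear if $v \ne p$ and follows from Lemma \ref{Extend} if $v = p$ is odd. If $v = p = 2$, both $\cU_2$ and $\cU_1^D$ satisfy the hypothesis of Lemma \ref{Line} with the same $a$, because duality interchanges $\Fr$ and $\Ver$. Their multiplicative parts therefore correspond, and Lemma \ref{Extend} applies again. By Lemma \ref{Good}(i), the cup product now comes from $H^2_{\rm fppf}(\Z_v,\Mu_p) = 0$.

In case (ii), let $V_i^t$ be the $k$-subspace of $V$ attached to $A_i$ by Lemma \ref{Toric}. Suppose first that $p \ne N$, and let $\sigma$ generate the pro-$p$ quotient of the inertia group $I_N$. Then
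$$
0 \ne (\sigma-1)V \subseteq V_i^t \subseteq V^{I_N} \ne V,
$$
so $V_i^t = (\sigma-1)V$. Thus $H^1(I_N,V_i^t)$ maps to zero in $H^1(I_N,V) \simeq V/(\sigma-1)V$. Both $s_i$ are therefore unramified, and so they are orthogonal.

Finally, let $p = N$ and let $\omega$ be the cyclotomic character modulo $p$. It has order $N-1 > 1$ on $I_N$. Inertia acts on $V_1^t \otimes V_2^t$ by $\omega^2 \ne \omega$, so these subspaces pair trivially into $\Mu_p$. By Lemma \ref{Toric}, the cup product vanishes over $\Q_{N^2}$. It vanishes over $\Q_N$ because $p$ is odd.
\end{proof}

\section{Descent at Eisenstein primes} \label{Eis}

Throughout this section, $\gP$ is an Eisenstein prime of residue characteristic $p$ and $D = J[\gP]$. Then $p$ divides $n$, so $p \ne N$. By Proposition \ref{MazurFacts}, $D$ is unramified outside $p$ and $D(\Q) = C[p]$. There is an exact sequence
\begin{equation} \label{DSeq}
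0 \to \Mu_p \to D \to \Z/p\Z \to 0,
\end{equation}
whose class in $H^1(\Q,\Mu_p) = \Q^\times/\Q^{\times p}$ is that of $-1$.

Over $\Z_p$, the sequence \eqref{DSeq} prolongs to the connected-\'etale sequence of the closure $\cD$ of $D$ in the model of $J$. For odd $p$, this follows from Lemma \ref{Extend}. For $p = 2$, the two constituents of $\cD$ are \'etale or multiplicative, but $\cD$ itself is neither, since $D$ is ramified at $2$. Its connected component is therefore a copy of $\Mu_2$, given by the only Galois-stable subgroup of order $2$.

\begin{lem} \label{SelD}
The order of $\Sel(D,J)$ is at most $p$.
\end{lem}

\begin{proof}
We first show that a class $s$ in $\Sel(D,J)$ unramified at $N$ is trivial. By Lemma \ref{Good}(i), the image of $s$ in $H^1(\Q,\Z/p\Z)$ is unramified at all finite primes, so it is zero. Hence $s$ comes from some $a$ in $\Q^\times$.

For $q \ne p$, both $s$ and $D$ are unramified at $q$, so $p$ divides the valuation of $a$ at $q$. At $p$, the class $s$ comes from $H^1_{\rm fppf}(\Z_p,\cD)$ and has trivial image in the cohomology of the \'etale quotient. It therefore comes from a unit of $\Z_p$. The kernel of $H^1(\Q_p,\Mu_p) \to H^1(\Q_p,D)$ is generated by $-1$, so $p$ also divides the valuation of $a$ at $p$. Thus we may take $a = \pm 1$, and then $s = 0$.

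By Lemma \ref{Toric}, restriction to inertia now embeds $\Sel(D,J)$ in $\Hom(I_N,D^t)$, a group of order $\vv{D^t}$. Points of $D^t$ specialize to the identity component at $N$, whereas $C[p]$ injects into $\Phi_N$. Hence $D^t \ne D$ and $\vv{D^t} \le p$.
\end{proof}

\begin{theo} \label{EisThm}
We have $\Sha(J)[\gP] = 0$.
\end{theo}

\begin{proof}
Choose $\eta$ in $I$ generating $I\T_\gP$. After adding a multiple of $pn$, we may assume that $\eta$ is an isogeny. Let $p^t$ exactly divide $n$, and let $B$ be the $\gP$-primary part of $J[\eta]$. By Proposition \ref{MazurFacts}, $B$ is free of rank $2$ over $\Z/p^t\Z$, it contains $C_\gP \simeq \Z/p^t\Z$ and $B[p] = D$. The group $S = \Sel(B,J)$ is the $\gP$-primary part of the Selmer group of $\eta$, so we have an exact sequence of finite groups
\begin{equation} \label{EtaSeq}
0 \to \left(J(\Q)/\eta J(\Q)\right)_\gP \to S \to \Sha(J)[\eta]_\gP \to 0.
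\end{equation}

Multiplication by $p^{t-1}$ identifies $B/pB$ with $D$. Hence $C_\gP$ maps onto $(B/pB)(\Q)$, and so $H^1(\Q,pB) \to H^1(\Q,B)$ is injective. It follows from the sequence $0 \to D \to B \to pB \to 0$ that every class in $H^1(\Q,B)$ killed by $p$ comes from $H^1(\Q,D)$. In particular, $\Sel(D,J)$ maps onto $S[p]$. By Lemma \ref{SelD}, $S$ is a cyclic $p$-group.

Since $\eta$ kills $\Phi_N$, localization at $N$ gives maps
$$
C_\gP \to S \to \left(J(\Q_N)/\eta J(\Q_N)\right)_\gP \to (\Phi_N)_\gP.
$$
Their composite is the specialization isomorphism. The image of $C_\gP$ is thus a non-zero direct summand of the cyclic $p$-group $S$, so it equals $S$. By \eqref{EtaSeq}, $\Sha(J)[\eta]_\gP = 0$, and this group contains $\Sha(J)[\gP]$.
\end{proof}

\section{Shimura curves and descent at the other primes} \label{NonEis}

In this section, $\gm$ is non-Eisenstein, with residue field $k$ of characteristic $p$, and $V = V_\gm$. The prime $N$ is inert in the imaginary quadratic field $K$.

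\begin{Def} \label{Adapted}
We say that $K$ is {\em adapted} to $\gm$ if $e_K$ generates $M_\gm$ and, in case $p = 2$, the following also hold:
\begin{enumerate}[{\rm i)}]
\item $\Gal(\Q(V)/\Q)$ is solvable; \vspace{2 pt}
\item neither $c$ nor $G_{\Q_2}$ acts trivially on $V$; \vspace{2 pt}
\item each prime $q$ ramified in $K$ is odd and satisfies $T_q \notin \gm$.
\end{enumerate}
\end{Def}

Assume from now on that $K$ is adapted to $\gm$. By Lemma \ref{MultOne}, $J[\gm] \simeq V$ and the hypotheses of Proposition \ref{Orth} hold. For every $p$, the element $c$ is not scalar on $V$, its eigenlines are defined over $k$ and $(c-1)V$ is a line. In particular, $V$ is absolutely irreducible.

Call a prime $\ell \nmid Np$ {\em admissible} if its Frobenius in $\Gal(K(V,\Mu_{12})/\Q)$ is conjugate to $c$. Then $\ell$ is inert in $K$, $\ell \equiv -1 \bmod 12$, and both $\ell+1$ and $T_\ell$ are in $\gm$.

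Fix an admissible $\ell$. Let $X'_{/\Q}$ be the Shimura curve of a maximal order in the quaternion algebra of discriminant $N\ell$, and let $J'$ be its Jacobian. We use the following standard facts.

\begin{enumerate}
\item[{\bf S1}.] The correspondences $T_q$ for $q \nmid N\ell$ and the involutions $w_N$, $w_\ell$ are defined over $\Q$. At $q \nmid N\ell$, $J'$ has good reduction and $T_q = \Fr + \Ver$. It has split toric reduction over $\Q_{N^2}$ and over $\Q_{\ell^2}$. Frobenius at $\ell$ acts on the period lattice as $w_\ell$, up to sign. \vspace{2 pt}

\item[{\bf S2}.] Over $\Q_{\ell^2}$, $X'$ has a semistable model whose dual graph has vertex set $\cS \times \{0,1\}$. Each isomorphism class of pairs $(E,Y)$, with $Y \subset E$ of order $\ell$, gives an edge from $(E,0)$ to $(E/Y,1)$ of thickness $\frac{1}{2}\vv{\Aut(E,Y)}$. A divisor whose points reduce to the smooth locus has a multidegree in $M \oplus M$. On multidegrees, $T_q$ and $w_N$ act diagonally by $T_q$ and $T_N$, while $w_\ell$ and Frobenius interchange the summands. \vspace{2 pt}

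\item[{\bf S3}.] The points of $X'$ with complex multiplication by $\cO_K$ are rational over the Hilbert class field $H_K$. They are permuted transitively by $\Gal(H_K/K) \times \lr{w_N,w_\ell}$ and reduce to the smooth locus at $\ell$. The sum $Z$ of the points in one $\Gal(H_K/K)$-orbit has multidegree $(e_K,0)$ or $(0,e_K)$.
\end{enumerate}

The description of the bad fibers is due to \v{C}erednik and Drinfeld; see \cite{BC,Kur,JL} and \cite[\S4]{Rib2}. For {\bf S3}, see \cite{BD1,Mol}.

Let $\gh$ be the polynomial ring over $\Z$ on symbols $T_q$, for primes $q \ne \ell$. It acts on $M$, and it acts on $J'$ with $T_N$ given by $w_N$. The map $\gh \otimes \Z_p \to \widetilde{\T} \otimes \Z_p$ is onto. Indeed, its image is closed, so by the Chebotarev theorem it contains all traces of the associated $p$-adic Galois representation, and $T_\ell$ is such a trace. If $\gn$ is the kernel of $\gh \to k$, we therefore have $M_\gn = M_\gm$ and $M/\gn M = M/\gm M \simeq k$. Put
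$$
R = \gh[w_\ell] \quad \text{and} \quad \gm' = (\gn, w_\ell-1) \subset R.
$$
Let $\Phi'$ be the group of geometric components of $J'$ at $\ell$.

\begin{lem} \label{Comp}
The sum of the two entries of a multidegree induces an isomorphism $\Phi'/\gm'\Phi' \simeq M/\gm M$.
\end{lem}

\begin{proof}
Since $\ell \equiv -1 \bmod 12$, the group $\Aut(E)/\{\pm 1\}$ permutes the subgroups of order $\ell$ freely. Thus the model in {\bf S2} is regular. By Raynaud's description \cite[\S9.6]{BoLR}, $\Phi'$ is the group of multidegrees of total degree zero modulo the image of the graph Laplacian
$$
\Delta\!: \, M^\vee \oplus M^\vee \to M \oplus M.
$$
The component of a divisor class is given by its multidegree. Each edge at the vertex $(E,i)$ accounts for $u_E$ subgroups of $E$, so the restriction of $\Delta$ to $M \oplus M$ is
$$
\begin{pmatrix} \ell+1 & -T_\ell \\ -T_\ell & \ell+1 \end{pmatrix}.
$$
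By Lemma \ref{Weights}, completing at $\gn$ removes both the condition on the degree and the difference between $M$ and $M^\vee$. All entries of the matrix are in $\gm$, so $\Phi'/\gn\Phi' \simeq (M/\gm M)^2$. Since $w_\ell$ interchanges the two factors, the lemma follows.
\end{proof}

\begin{prop} \label{Class}
There is a class $\kappa$ in $H^1(\Q,V)$, ramified at $\ell$, such that $\lr{s,\kappa}_v = 0$ for all $s$ in $\Sel(V,J)$ and all places $v \ne \ell$.
\end{prop}

\begin{proof}
Choose a prime $r \nmid N\ell$ with $\eta_r \notin \gm$, and let $y \in J'(K)$ be the class of the divisor $\eta_r Z$, which has degree zero. Set
$$
z = \begin{cases} y + cy \in J'(\Q) & \text{if } p \text{ is odd}, \\ y \in J'(K) & \text{if } p = 2. \end{cases}
$$
By {\bf S2}, {\bf S3} and Lemma \ref{Comp}, the image of $z$ in $\Phi'/\gm'\Phi' \simeq M/\gm M$ is $2\eta_r e_K$ or $\eta_r e_K$, respectively. It is therefore non-zero.

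Put $P = \Ta_p J'$. Since $\Phi'/\gm'\Phi' \ne 0$, the ideal $\gm'$ contains the kernel of $R \to \End J'$, so $P/\gm'P \ne 0$. By {\bf S1} and the Chebotarev theorem, each element of $G_\Q$, acting on $P/\gm'P$, is annihilated by its characteristic polynomial on $V$. Since $V$ is absolutely irreducible, the theorem of Boston, Lenstra and Ribet \cite{BLR} shows that $P/\gm'P$ is a direct sum of copies of $V$. In particular, it is unramified at $\ell$.

We claim that the Kummer class of $z$ with values in $P/\gm'P$ is ramified at $\ell$. Let $\sigma$ be an element of inertia at $\ell$ generating the pro-$p$ quotient. Evaluation of Kummer cocycles at $\sigma$ gives an $R$-linear map from $J'(\Q_\ell^{\rm nr})$ to $P/\gm'P$. Points in the identity component are $p$-divisible, so this map factors through
$$
\theta\!: \, \Phi'/\gm'\Phi' \to P/\gm'P.
$$
By Kummer theory on the uniformizing torus, the image of $\theta$ is the image of the Tate module $P^t$ of that torus. If $\theta$ were zero, $P/\gm'P$ would be a quotient of $P/P^t$, and Frobenius at $\ell$ would act on it as a scalar by {\bf S1}. But Frobenius acts on $V$ as a conjugate of $c$. Hence $\theta \ne 0$. Its source is a line, so $\theta$ is injective and the claim follows.

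Choose a projection $P/\gm'P \to V$ under which the class remains ramified. The kernel of $P \to V$ is an $R[G_\Q]$-stable lattice. It defines an $R$-linear isogeny $A \to J'$ over $\Q$ with kernel $V$, and $A$ is a carrier of $V$ by {\bf S1}. Our ramified class is $\delta(z)$, where $\delta$ is the connecting map of this isogeny.

If $p$ is odd, take $\kappa = \delta(z)$. It lies in $L_v(V,A)$ for every $v$. Proposition \ref{Orth} gives the required vanishing at finite $v \ne \ell$, and $H^1(\R,V) = 0$.

Now let $p = 2$. By {\bf S3}, $cy = wy$ for some $w$ in $\lr{w_N,w_\ell}$. The image of $w$ in $k$ has square $1$, so it equals $1$. Hence
$$
c\,\delta(y) = \delta(wy) = \delta(y).
$$
We have $V^{G_K} = 0$, since otherwise $G_\Q$ would act on the irreducible module $V$ through a group of order $2$. Thus $H^1(\Q,V) \simeq H^1(K,V)^{\Gal(K/\Q)}$, and $\delta(y)$ is the restriction of a class $\kappa$ over $\Q$. This class is ramified at $\ell$.

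It remains to examine the places $v \ne \ell$ when $p=2$. At a prime $v \ne N$ unramified in $K$, including $v = 2$, Lemma \ref{Good}(ii) shows that $\kappa$ is in $L_v(V,A)$. Proposition \ref{Orth}(i) then applies. At $N$, the completion of $K$ is $\Q_{N^2}$, so Proposition \ref{Orth}(ii) applies. If $q$ ramifies in $K$, Frobenius at $q$ has characteristic polynomial $x^2 + T_q x + 1$ on $V$. This does not vanish at $1$, by Definition \ref{Adapted}(iii). Local duality and the Euler characteristic formula then give $H^1(\Q_q,V) = 0$. Finally, $V$ is free over $k[\lr{c}]$, so $H^1(\R,V) = 0$.
\end{proof}

\begin{lem} \label{Cheb}
If $s$ is a non-zero class in $H^1(\Q,V)$, there is an admissible prime $\ell$ at which $s$ is unramified and spans $H^1_{\rm nr}(\Q_\ell,V)$ over $k$.
\end{lem}

\begin{proof}
Let $G = \Gal(\Q(V)/\Q)$. We first check that $H^1(G,V) = 0$, which is clear if $p \nmid \vv{G}$. Otherwise, it suffices to find a non-trivial normal subgroup of order prime to $p$, since such a subgroup has no invariants in $V$. If $p$ is odd, Dickson's classification shows that $G$ contains $-1$. If $p = 2$, a minimal normal subgroup of the solvable group $G$ has prime power order. That order is odd because $V$ is faithful and irreducible.

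Put $L = K(V,\Mu_{12})$. The subgroup $\Gal(L/\Q(V))$ is central in $\Gal(L/\Q)$, so it has no non-zero equivariant map to $V$. Hence $H^1(\Gal(L/\Q),V) = 0$, and $s$ restricts to a non-zero equivariant homomorphism $G_L \to V$. The image spans $V$ over $k$, so it is not contained in the line $(c-1)V$.

Represent $s$ by a cocycle. We can choose $h$ in $G_L$ so that
$$
s(hc) = s(h) + s(c) \notin (c-1)V.
$$
Let $L'/L$ be the extension cut out by $s$. Take $\ell \nmid Np$ unramified in $L'$, with a Frobenius equal to $hc$ on $L'$. Then $\ell$ is admissible, and $s$ is non-zero in the one-dimensional space $H^1_{\rm nr}(\Q_\ell,V) \simeq V/(c-1)V$.
\end{proof}

\begin{theo} \label{NonEisThm}
If some field $K$ is adapted to $\gm$, then $\Sha(J)[\gm] = 0$ and $J(\Q) \otimes_\T \T_\gm = 0$.
\end{theo}

\begin{proof}
Suppose that $s \ne 0$ is in $\Sel(V,J)$. Choose $\ell$ by Lemma \ref{Cheb} and $\kappa$ by Proposition \ref{Class}. The unramified subgroup at $\ell$ is its own annihilator and does not contain $\kappa$. After multiplying $s$ by an element of $k$, we therefore have $\lr{s,\kappa}_\ell \ne 0$. All other local pairings vanish, contradicting the reciprocity law $\sum_v \lr{s,\kappa}_v = 0$. Hence $\Sel(V,J) = 0$.

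Let $W = J[\gm^\infty]$. A set of $d$ generators of $\gm$ gives an exact sequence $0 \to V \to W \to W^d$. By Proposition \ref{MazurFacts}(iii), no subquotient of $W^d$ has non-zero Galois invariants. It follows that $H^1(\Q,V) \simeq H^1(\Q,W)[\gm]$. Thus the $\gm$-primary part of the $p^\infty$-Selmer group of $J$ has no $\gm$-torsion, and so it vanishes. Therefore $\Sha(J)[\gm^\infty] = 0$ and $J(\Q) \otimes_\T \T_\gm$ is finite. The latter group is zero because the torsion subgroup $C$ is Eisenstein.
\end{proof}

\section{Application to levels $41$, $47$, $59$ and $71$} \label{Appl}

For the rest of the paper, except in the final proof, $N$ is one of these four primes. All supersingular invariants then lie in $\F_N$. In the following table, an entry $j \to j_1, j_2, j_3$ means that $T_2[j] = [j_1]+[j_2]+[j_3]$. It is obtained by factoring the modular polynomial of level $2$ modulo $N$.
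$$
\begin{array}{| l | l | l | l |}
\hline
\quad N = 41 & \quad N = 47 & \quad N = 59 & \quad N = 71 \\
\hline
0 \to 3,3,3 & 0 \to 44,44,44 & 0 \to 15,15,15 & 0 \to 40,40,40 \\
3 \to 0,32,32 & 44 \to 0,10,36 & 15 \to 0,28,47 & 40 \to 0,17,48 \\
32 \to 3,3,28 & 36 \to 36,44,44 & 47 \to 15,47,47 & 17 \to 24,40,41 \\
28 \to 28,28,32 & 10 \to 9,10,44 & 28 \to 15,48,48 & 24 \to 17,17,24 \\
 & 9 \to 9,9,10 & 48 \to 17,28,28 & 48 \to 40,48,66 \\
 & & 17 \to 17,48,48 & 41 \to 17,66,66 \\
 & & & 66 \to 41,41,48 \\
\hline
\end{array}
$$
For $N = 59$, the modular polynomial of level $3$ also gives
\begin{equation} \label{T3}
T_3[0] = [0] + 3[48] \quad \text{and} \quad T_3[48] = [0] + [28] + 2[47].
\end{equation}

Let $\gm$ be non-Eisenstein, of residue characteristic $p$. We choose $K$ as follows. In each case $N$ is inert, the class number is one and $e_K$ is the reduction of $j = -3375$, $0$ or $1728$.
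\begin{equation} \label{Choice}
\begin{array}{| c | c | c | c |}
\hline
N & p & K & e_K \\
\hline
41,\ 47,\ 59 & \text{odd} & \Q(\sqrt{-7}) & [28],\ [9],\ [47] \\
47,\ 59 & 2 & \Q(\sqrt{-3}) & [0] \\
71 & \ne 3 & \Q(\sqrt{-3}) & [0] \\
71 & 3 & \Q(i) & [24] \\
\hline
\end{array}
\end{equation}

\begin{lem} \label{Generate}
In each case of \eqref{Choice}, $e_K$ generates $M_\gm$.
\end{lem}

\begin{proof}
Otherwise, there is a non-zero Hecke-linear map $\phi\!: M \to k$ with $\phi(e_K) = 0$. Write $\phi_j = \phi([j])$ and let $a$ be the image of $T_2$ in $k$. Each entry of the table gives an equation $a\phi_j = \phi_{j_1}+\phi_{j_2}+\phi_{j_3}$. We show that these force $\phi = 0$.

\vspace{2 pt}

Case $N = 41$. From $\phi_{28} = 0$, we obtain in turn $\phi_{32} = 0$, $2\phi_3 = 0$ and $\phi_0 = 0$.

\vspace{2 pt}

Case $N = 47$. If $\phi_9 = 0$, then $\phi_{10} = \phi_{44} = 0$ and $\phi_{36} = -\phi_0$. Also $a\phi_0 = 0$ and $(a-1)\phi_{36} = 0$, so $\phi = 0$. This argument is valid for every $p$. If $p = 2$ and $\phi_0 = 0$, then $\phi_{44} = 0$ and $\phi_{10} = \phi_{36}$. Hence $\phi_9 = (a-1)\phi_{10} = (a-1)\phi_{36} = 0$, and we conclude as before.

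\vspace{2 pt}

Case $N = 59$. If $p$ is odd and $\phi_{47} = 0$, then $\phi_{15} = 0$ and $\phi_{28} = -\phi_0$. From $a\phi_0 = 0$, we find that $\phi_{48} = 0$ and $\phi_{17} = 2\phi_0$. Then $(a-1)\phi_{17} = 0$ gives $\phi_0 = 0$. If $p = 2$ and $\phi_0 = 0$, then \eqref{T3} gives $\phi_{48} = \phi_{28} = 0$, and the table gives $\phi_{15} = \phi_{47} = \phi_{17} = 0$.

\vspace{2 pt}

Case $N = 71$, $p \ne 3$. From $\phi_0 = 0$, we obtain $\phi_{40} = 0$ and $\phi_{48} = -\phi_{17}$. If $\phi_{17} = 0$, then $\phi_{66} = 0$ and $\phi_{24} = -\phi_{41}$. Moreover $a\phi_{41} = 0$ and $(a-1)\phi_{24} = 0$, so $\phi = 0$. Otherwise, scale $\phi$ so that $\phi_{17} = 1$ and put $b = \phi_{41}$. Then $\phi_{66} = 1-a$ and $\phi_{24} = a-b$. The remaining equations are
$$
2b = 1+a-a^2, \qquad ab = 3-2a, \qquad (a-1)(a-b) = 2.
$$
Substituting the first two into the third gives $b = 2a-4$. They then become $a^2+3a-9 = 0$ and $2a^2-2a-3 = 0$, so $8a = 15$. Hence $0 = 64(a^2+3a-9) = 9$, contradicting $p \ne 3$.

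\vspace{2 pt}

Case $N = 71$, $p = 3$. Lemma \ref{Weights}, applied with $\eta_q \notin \gm$, shows that $\phi_0 = 0$. From $\phi_{24} = 0$, we obtain $\phi_{17} = 0$. If $b = \phi_{40}$, then $\phi_{41} = -b$ and $\phi_{48} = \phi_{66} = ab$. The entries for $66$ and $48$ give
$$
(a^2-a+2)b = 0 \quad \text{and} \quad (a^2-2a-1)b = 0.
$$
Their difference is $ab = 0$, and so $b = 0$.
\end{proof}

The parity argument at the start of the next proof is familiar from the study of Brandt matrices; see \cite{KK}.

\begin{lem} \label{Dihedral}
If $N = 41$, every maximal ideal of $\T$ over $2$ is Eisenstein. If $N = 47$, $59$ or $71$, then $\Q(\sqrt{-3})$ is adapted to every non-Eisenstein $\gm$ over $2$.
\end{lem}

\begin{proof}
Let $F = \Q(\sqrt{-N})$ and let $q$ be an odd prime inert in $F$. Each $E$ in $\cS$ has a model over $\F_N$ whose Frobenius satisfies $\pi^2 = -N$. Thus $\pi$ acts on the subgroups $Y$ of order $q$ as an involution without fixed points. Since $j(E/\pi Y) = j(E/Y)^N = j(E/Y)$, we have $T_qM \subseteq 2M$.

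Suppose that $\gm$ is non-Eisenstein and contains $2$, and let $\rho$ be the representation on $V_\gm$. By the Chebotarev theorem, $\rho(g)$ has trace $0$ for every $g$ outside $G_F$. It has determinant $1$, so $\rho(g)^2 = 1$. Applying this to $gh$, we see that conjugation by $\rho(g)$ inverts $\rho(h)$ for all $h$ in $G_F$. Hence $\rho(G_F)$ is abelian and the image of $\rho$ is solvable. Furthermore,
\begin{equation} \label{Outside}
\rho(g) \ne 1 \quad \text{for all } g \notin G_F,
\end{equation}
since otherwise the image would be a $2$-group. In particular, $\rho(c) \ne 1$.

By irreducibility, the image has no non-trivial normal $2$-subgroup. Thus the restriction of $\rho$ to $G_F$ is $\chi \oplus \chi^{-1}$ over $\ov{k}$, where $\chi \ne 1$ has odd order. Inertia at $N$ is unipotent, so $\chi$ is unramified outside $2$. It is tame over $2$, and therefore factors through the ray class group of $F$ modulo $2$.

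For $N = 41$, the class number of $F$ is $8$ and $2$ ramifies. The ray class group is a $2$-group, so $\gm$ cannot exist.

For the other levels, $3$ splits in $F$. If $\gq$ is a prime over $3$, then $T_3 \bmod \gm$ equals $\chi(\gq)+\chi(\gq)^{-1}$, which is non-zero provided that $\chi(\gq) \ne 1$.

For $N = 47$ and $71$, the prime $2$ splits and the ray class group is the class group, of order $5$ and $7$, respectively. Each prime over $2$ or $3$ is non-principal and so generates this group. Hence $\rho(G_{\Q_2}) \ne 1$ and $T_3 \notin \gm$.

For $N = 59$, the prime $2$ is inert, so $\rho(G_{\Q_2}) \ne 1$ by \eqref{Outside}. The class number is $3$ and the ray class group has order $9$. The ideal $\gq^3$ is generated by one of $(7 \pm \sqrt{-59})/2$, and neither is congruent to $\pm 1$ modulo $2$. Thus $\gq$ generates the ray class group and $T_3 \notin \gm$.

Together with Lemma \ref{Generate}, this verifies Definition \ref{Adapted}.
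\end{proof}

\begin{theo} \label{ShaZero}
For $N = 41$, $47$, $59$ and $71$, we have $\Sha(J) = 0$.
\end{theo}

\begin{proof}
A non-zero element of the torsion group $\Sha(J)$ would generate a finite $\T$-module, and so $\Sha(J)[\gm] \ne 0$ for some maximal ideal $\gm$. Theorem \ref{EisThm} excludes the Eisenstein ideals. Every other $\gm$ has an adapted field by Lemmas \ref{Generate} and \ref{Dihedral}, so it is excluded by Theorem \ref{NonEisThm}.
\end{proof}

\section{The winding element and the value at $s = 1$} \label{Wind}

Let $H = H_1(X_0(N)({\mathbb C}),\Z)$ and let $H^+$ be the subgroup fixed by $c$. For prime $N$, the group $J(\R)$ is connected \cite{Mer}; equivalently, $H^+ = (1+c)H$. The path $\{0,\infty\}$ defines the winding element $e$ in $H^+ \otimes \Q$, and $Ie \subseteq H^+$ \cite[II \S18]{Maz}. Since we need the exact power of $2$ in the $L$-value, we compute $H^+/Ie$ over $\Z$.

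\begin{prop} \label{Winding}
For $N = 41$, $47$, $59$ and $71$, we have $Ie = H^+$.
\end{prop}

\begin{proof}
We use Manin symbols \cite{Man}. If $\alpha\delta-\beta\gamma = 1$, the class of the path $\{\beta/\delta,\alpha/\gamma\}$ depends only on $x = \gamma/\delta$ in ${\mathbb P}^1(\F_N)$. Denote it by $\xi(x)$. The $\xi(x)$ with $x$ in $\F_N^\times$ generate $H$, and
$$
c\,\xi(x) = \xi(-x), \qquad \xi(x) = -\xi(-1/x), \qquad \xi(x) = \xi(x+1) + \xi\left(x/(x+1)\right).
$$
For $x$ in $\F_N^\times$, let $(x)$ be the class of $\xi(x)+\xi(-x)$ in $H^+/Ie$. These classes generate the quotient. They satisfy $(1) = 0$, $(x) = (-x) = -(1/x)$ and, for $x \ne -1$,
$$
{\rm R}_x\!: \quad (x+1) = (x) + (1+1/x).
$$

Let $m$ be prime to $N$ and let $\sigma_1(m)$ be the sum of its divisors. Then $\sigma_1(m)-T_m$ is in $I$ and
$$
(\sigma_1(m)-T_m)\,e = \sum_{d \mid m} \ \sum_{b \bmod d} \{0,b/d\}.
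$$
By induction on $m$, the sum of the paths $\{0,b/m\}$ over $b$ in $(\Z/m\Z)^\times$ lies in $Ie$. Taking $m = 2,3,4,6$, we find that
$$
(2) = (3) = (4) = (6) = 0.
$$
For $m = 5,7,8,9$, pair $b$ with $-b$ and, when $b \ne \pm 1$, break the path at a Farey neighbor of $b/m$ of denominator $2$, $3$ or $4$. This gives
$$
\begin{array}{l l}
{\rm W}_5\!: \ (5) + (5/2) = 0, \quad & {\rm W}_7\!: \ (7) + (7/2) + (7/3) = 0, \\[3 pt]
{\rm W}_8\!: \ (8) + (8/3) = 0, \quad & {\rm W}_9\!: \ (9) + (9/2) + (9/4) = 0.
\end{array}
$$

For each level, we list the pairs $x \sim x'$ between $2$ and $(N-1)/2$ with $xx' \equiv \pm 1 \bmod N$, so that $(x') = -(x)$. We then apply the relations in the order shown, reading across. Put $t = (5)$.

\vspace{4 pt}

Case $N = 41$. The pairs are $2 \sim 20$, $3 \sim 14$, $4 \sim 10$, $5 \sim 8$, $6 \sim 7$, $9 \sim 9$, $11 \sim 15$, $12 \sim 17$, $13 \sim 19$, $16 \sim 18$.
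$$
\begin{array}{l l l}
{\rm R}_2\!: (19) = 0, \quad & {\rm R}_3\!: (15) = 0, \quad & {\rm R}_4\!: (9) = t, \\
{\rm W}_5\!: (18) = -t, \quad & {\rm R}_{11}\!: (12) = t, \quad & {\rm R}_6\!: t = 0.
\end{array}
$$

Case $N = 47$. The pairs are $2 \sim 23$, $3 \sim 16$, $4 \sim 12$, $5 \sim 19$, $6 \sim 8$, $7 \sim 20$, $9 \sim 21$, $10 \sim 14$, $11 \sim 17$, $13 \sim 18$, $15 \sim 22$.
$$
\begin{array}{l l l}
{\rm R}_2\!: (22) = 0, \quad & {\rm R}_3\!: (17) = 0, \quad & {\rm R}_4\!: (13) = t, \\
{\rm R}_5\!: (20) = -t, \quad & {\rm W}_5\!: (21) = -t, \quad & {\rm R}_9\!: (10) = t, \\
{\rm W}_7\!: t = 0. & &
\end{array}
$$

Case $N = 59$. The pairs are $2 \sim 29$, $3 \sim 20$, $4 \sim 15$, $5 \sim 12$, $6 \sim 10$, $7 \sim 17$, $8 \sim 22$, $9 \sim 13$, $11 \sim 16$, $14 \sim 21$, $18 \sim 23$, $19 \sim 28$, $24 \sim 27$, $25 \sim 26$.
$$
\begin{array}{l l l}
{\rm R}_2\!: (28) = 0, \quad & {\rm R}_3\!: (21) = 0, \quad & {\rm R}_4\!: (16) = t, \\
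{\rm R}_5\!: (13) = -t, \quad & {\rm W}_5\!: (27) = -t, \quad & {\rm R}_6\!: (7) = -t, \\
{\rm R}_{13}\!: (8) = t, \quad & {\rm R}_7\!: (18) = 2t, \quad & {\rm W}_7\!: (26) = 2t, \\
{\rm R}_{18}\!: 3t = 0, \quad & {\rm W}_8\!: 2t = 0. &
\end{array}
$$

Case $N = 71$. The pairs are $2 \sim 35$, $3 \sim 24$, $4 \sim 18$, $5 \sim 14$, $6 \sim 12$, $7 \sim 10$, $8 \sim 9$, $11 \sim 13$, $15 \sim 19$, $16 \sim 31$, $17 \sim 25$, $20 \sim 32$, $21 \sim 27$, $22 \sim 29$, $23 \sim 34$, $26 \sim 30$, $28 \sim 33$. Put $u = (20)$.
$$
\begin{array}{l l l}
{\rm R}_2\!: (34) = 0, \quad & {\rm R}_3\!: (25) = 0, \quad & {\rm R}_4\!: (19) = t, \\
{\rm R}_5\!: (13) = -t, \quad & {\rm W}_5\!: (33) = -t, \quad & {\rm R}_6\!: (7) = -t, \\
{\rm R}_{33}\!: (29) = t, \quad & {\rm R}_{15}\!: (16) = u-t, \quad & {\rm R}_{20}\!: (21) = u-t, \\
{\rm R}_{25}\!: (26) = u-t, \quad & {\rm W}_8\!: (8) = t-u, \quad & {\rm W}_9\!: u = 0, \\
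{\rm W}_7\!: 2t = 0, \quad & {\rm R}_7\!: 3t = 0. &
\end{array}
$$

In each case $t = 0$, and every pair has been accounted for. Hence $H^+/Ie = 0$.
\end{proof}

The next calculation is the one in \cite[\S4]{AS}, applied to the whole Jacobian.

\begin{prop} \label{LValue}
If $Ie = H^+$, then $L(J,1)/\Omega_J = 1/n$.
\end{prop}

\begin{proof}
The N\'eron differentials of $J$ are the regular differentials on $X_0(N)$ over $\Z$. They form the lattice $S_2(\Z)$ of cusp forms with integral expansion at $\infty$ \cite[II]{Maz}. Indeed, a regular differential whose expansion vanishes modulo a prime vanishes on the whole fiber. At $N$, this uses the fact that $w_N = -T_N$ interchanges the two components.

Let $f_1, \dots, f_g$ be a basis of $S_2(\Z)$ and put $\omega_i = 2\pi \sqrt{-1} \, f_i(z)\,dz$. Let $t_1, \dots, t_g$ be the dual basis of $\T$ for the perfect pairing $a_1(tf)$. The ratio
$$
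\det\left( \int_{t_je} \omega_i \right) \Big/ \det\left( a_1(t_jf_i) \right)
$$
is unchanged if the $f_i$ are replaced by any basis over ${\mathbb C}$. Using the basis of newforms, we see that it is $\pm L(J,1)$. Thus the covolume of $\T e$ in $H^+ \otimes \R$ is $\vv{L(J,1)}$. Since $J(\R)$ is connected, the covolume of $H^+$ is $\Omega_J$.

By hypothesis, $\T e$ has rank $g$, so $\T \to \T e$ is an isomorphism. Hence $H^+ = Ie$ has index $n$ in $\T e$ and $\vv{L(J,1)} = \Omega_J/n$. Finally, the central value of each newform is non-negative \cite{Guo}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{Intro3}}]
If $J(\Q)$ is finite, then $X_0(N)/w_N$ has genus zero by \cite[III.1.5]{Maz}. By \cite{Ogg}, either $N \le 31$ or $N$ is one of $41$, $47$, $59$, $71$. For $N \le 31$ and $J \ne 0$, the assertions are known: see \cite{Mil} for $N = 11, 17, 19$ and \cite{KS1,KS2} for $N = 23, 29, 31$.

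For the other four levels, $\Sha(J) = 0$ by Theorem \ref{ShaZero}, and $L(J,1)/\Omega_J = 1/n$ by Propositions \ref{Winding} and \ref{LValue}. In particular, $J(\Q)$ is indeed finite \cite{KL}. The Jacobian is self-dual, and Proposition \ref{MazurFacts}(i) gives $\vv{J(\Q)} = c_N(J) = n$. The right side of \eqref{BSD} is therefore $n/n^2 = 1/n$, as required.

The table in \S\ref{Appl} gives the following characteristic polynomials of $T_2$ on $M^0$.
$$
\begin{array}{| c | c | l | c |}
\hline
N & \dim J & \text{polynomial of } T_2 & L(J,1)/\Omega_J \\
\hline
41 & 3 & x^3+x^2-5x-1 & 1/10 \\
47 & 4 & x^4-x^3-5x^2+5x-1 & 1/23 \\
59 & 5 & x^5-9x^3+2x^2+16x-8 & 1/29 \\
71 & 6 & (x^3+x^2-4x-3)(x^3-5x+3) & 1/35 \\
\hline
\end{array}
$$
The first has no rational root, the second is irreducible modulo $2$ and the third is irreducible modulo $3$. Thus $J_0(41)$, $J_0(47)$ and $J_0(59)$ are simple over $\Q$. They are semistable, so all their endomorphisms are defined over $\Q$ \cite{Rib1}. Hence they are absolutely simple.
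\end{proof}

\end{document}
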